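\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the Mehler--Heine formula for Laguerre--Sobolev type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the polynomials orthogonal for the inner product
$$(p,q)_r=\int pq\,d\mu+\sum_{i=0}^r M_i\,p^{(i)}(0)\,q^{(i)}(0),\quad M_i>0,$$
where $\mu$ is the Laguerre probability measure. Alfaro,
Moreno--Balc\'azar, Pe\~na and Rezola proved that the masses raise
the order of the Bessel function in the Mehler--Heine formula from
$\alpha$ to $\alpha+2r+2$.

We derive this theorem from one norm inequality, which compares the
$n$th polynomial with $x^{r+1}L_{n-r-1}^{\alpha+2r+2}(x)$ and is proved
by integration by parts. No induction on the masses and no connection
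coefficients are needed. The same inequality gives the relative
asymptotics outside the support of $\mu$.
\end{abstract}

2020MSC: 42C05, 33C45.

\section{Introduction}

A discrete Sobolev inner product is the inner product of a space
$L^2(\mu)$ plus finitely many terms involving derivatives at fixed
points. The basic asymptotic problem is to decide what these terms do
to the orthogonal polynomials of large degree. For measures in the
Nevai class, and points outside the support, an answer is given in
\cite{lmva}. Here the support is unbounded and the derivatives are
taken at its endpoint:
\begin{equation}\label{product}
(p,q)_r=\frac{1}{\Gamma(\alpha+1)}\int_0^\infty p(x)q(x)\,x^\alpha e^{-x}dx
+\sum_{i=0}^r M_i\,p^{(i)}(0)\,q^{(i)}(0),
\end{equation}
with $\alpha>-1$, $r\ge0$ and $M_0,\dots,M_r>0$. Let $Q_{n,r}$ be the
monic orthogonal polynomial of degree $n$ for (\ref{product}), and let
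$L_n^\alpha$ be the monic Laguerre polynomial.

\'Alvarez--Nodarse and Moreno--Balc\'azar \cite{am} described $Q_{n,1}$
near the origin by means of the explicit formulas of Koekoek and Meijer
\cite{km}. Their work led to the following conjecture (see also
\cite{mm}), in which $J_\nu$ is the Bessel function of the first kind.

\medskip
\textit{For every $r$, every choice of positive masses and every shift $j\ge0$,
$$\lim_n\frac{(-1)^n}{n!\,n^\alpha}\,Q_{n,r}\left(\frac{x}{n+j}\right)
=(-1)^{r+1}x^{-\alpha/2}J_{\alpha+2r+2}(2\sqrt x),$$
locally uniformly in $\mathbb C$.}
\medskip

It was proved by Alfaro, Moreno--Balc\'azar, Pe\~na and Rezola
\cite[Theorem 3]{ampr}. They add the masses one at a time, estimating
the differentiated Sobolev kernels at each step, to find the asymptotics
of every derivative $Q_{n,r}^{(k)}(0)$. A recurrence in $k$ and a second
induction then allow them to pass to the limit in the Taylor series.

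Pe\~na and Rezola \cite{pr1,pr2} later shortened the second half of that
argument. They keep the induction on the masses and insert its outcome
into Koekoek's expansion \cite{k} of $Q_{n,r}$ in the polynomials
$x^iL_{n-i}^{\alpha+2i}(x)$, $0\le i\le r+1$. A triangular system shows
that only the last term survives in the limit, and a product formula
identifies its coefficient. Their method also applies to vanishing
masses \cite{pr1} and to other measures \cite{pr2}, which we do not
treat.

Our proof starts from that last term,
\begin{equation}\label{model}
R_n(x)=x^{r+1}L_{n-r-1}^{\alpha+2r+2}(x),\qquad n\ge r+1,
\end{equation}
and uses neither the expansion nor the induction. The polynomial $R_n$
is monic, and the discrete part of (\ref{product}) vanishes on it. It
satisfies all the orthogonality conditions that define $Q_{n,r}$ except
those against $1,x,\dots,x^r$, and these are exactly the directions that
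the masses control. This gives at once a bound for the norm of
$R_n-Q_{n,r}$, and the Cauchy--Schwarz inequality turns it into a
pointwise bound. The conjecture is thus reduced to the classical
Mehler--Heine formula with parameter $\alpha+2r+2$.

That $R_n$ is the dominant part of $Q_{n,r}$ is a conclusion of
\cite{pr1} and \cite[Remark 5]{pr2}; what we add is the direct estimate
of the difference in Lemma \ref{distance}. One may regard $R_n$ as the
polynomial with infinite masses, a kind of limit familiar from the study
of zeros, see for instance \cite{dmr}. Passing from an $L^2$ comparison
to a pointwise one through the Christoffel function is a standard
device, used notably by Lubinsky \cite{l}.

Section 2 lists the three classical formulas on which the proof rests
and derives a standard pointwise bound from them. The norm inequality
occupies Section 3. In Section 4 we deduce the Mehler--Heine formula,
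with the exact range of uniformity in $j$, and then the relative
asymptotics of \cite[Theorem 2]{ampr}. No earlier result on Sobolev
orthogonal polynomials is used.

\section{Notation and basic results}

Polynomials have real coefficients. We write $\Vert p\Vert$ for the norm
in $L^2(\mu)$, where $d\mu=x^\alpha e^{-x}dx/\Gamma(\alpha+1)$ on
$(0,\infty)$, and $\Vert p\Vert_r=(p,p)_r^{1/2}$, so that
$\Vert p\Vert\le\Vert p\Vert_r$. The letter $C$ denotes positive
constants, not always the same, which depend only on $\alpha$, $r$, the
masses and the radius or compact set under consideration.

Let $\beta>-1$. From \cite[(5.1.5), (5.1.1) and Theorem 8.1.3]{sz} we
take the Rodrigues formula
\begin{equation}\label{rodrigues}
x^\beta e^{-x}L_n^\beta(x)=(-1)^n\frac{d^n}{dx^n}\left(x^{n+\beta}e^{-x}\right),
\end{equation}
the value of the norm
\begin{equation}\label{norm}
\Vert L_n^\alpha\Vert^2=\frac{n!\,\Gamma(n+\alpha+1)}{\Gamma(\alpha+1)}
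=\frac{(n!)^2\,n^\alpha}{\Gamma(\alpha+1)}\,(1+o(1)),
\end{equation}
and the classical Mehler--Heine formula
\begin{equation}\label{classical}
\lim_n\frac{(-1)^n}{n!\,n^\beta}L_n^\beta\left(\frac xn\right)
=x^{-\beta/2}J_\beta(2\sqrt x)
=\sum_{k=0}^\infty\frac{(-x)^k}{k!\,\Gamma(k+\beta+1)},
\end{equation}
which holds locally uniformly in $\mathbb C$.

The last two formulas give the usual bound for a polynomial near the
origin.

\begin{lemma}\label{pointwise}
Fix $\rho>0$. If $n\ge1$, $\deg p<n$ and $|z|\le\rho/n$, then
$$|p(z)|\le C\,n^{(\alpha+1)/2}\,\Vert p\Vert.$$
\end{lemma}
\textbf{Proof.} Expanding $p$ in Laguerre polynomials, we get from the
Cauchy--Schwarz inequality
\begin{equation}\label{cs}
|p(z)|^2\le\Vert p\Vert^2\sum_{k=0}^{n-1}
\frac{|L_k^\alpha(z)|^2}{\Vert L_k^\alpha\Vert^2},\qquad z\in\mathbb C.
\end{equation}
If $|z|\le\rho/n$ and $1\le k<n$, then $|kz|\le\rho$, so
(\ref{classical}) gives $|L_k^\alpha(z)|\le C\,k!\,k^\alpha$. By
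(\ref{norm}), and because $\alpha>-1$, the sum in (\ref{cs}) is at most
$1+C\sum_{k=1}^{n-1}k^\alpha\le C\,n^{\alpha+1}$. $\quad\Box$

\section{An auxiliary result}

For the rest of the paper $n\ge r+1$, and we abbreviate
$$N=n-r-1,\qquad \nu=\alpha+2r+2,$$
so that (\ref{model}) reads $R_n(x)=x^{r+1}L_N^\nu(x)$. The following
lemma is the only place where the Sobolev orthogonality enters.

\begin{lemma}\label{distance}
The polynomial $D_n=R_n-Q_{n,r}$ has degree less than $n$, and
$$\Vert D_n\Vert_r\le C\,(n-1)!\,.$$
\end{lemma}
\textbf{Proof.} Since $x^{r+1}$ divides $R_n$, the masses contribute
nothing to $(R_n,x^i)_r$. Hence, for $i\ge0$, formula (\ref{rodrigues})
and $N$ integrations by parts give
\begin{align*}
(R_n,x^i)_r&=\frac{(-1)^N}{\Gamma(\alpha+1)}\int_0^\infty
x^{i-r-1}\frac{d^N}{dx^N}\left(x^{N+\nu}e^{-x}\right)dx\\
&=\frac{\Gamma(\alpha+r+i+2)}{\Gamma(\alpha+1)}\prod_{l=r+1}^{n-1}(i-l).
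\end{align*}
The boundary terms vanish, as they are $O(x^{\alpha+r+i+2})$ at the
origin and decay exponentially at infinity. The product is zero for
$r<i<n$, and its absolute value is at most $(n-1)!$ for $0\le i\le r$.

Both $R_n$ and $Q_{n,r}$ are monic of degree $n$, so $\deg D_n<n$ and
$(Q_{n,r},D_n)_r=0$. Moreover, (\ref{product}) shows that
$|D_n^{(i)}(0)|\le M_i^{-1/2}\Vert D_n\Vert_r$ for $0\le i\le r$.
Writing $D_n$ in powers of $x$, we obtain
$$\Vert D_n\Vert_r^2=(R_n,D_n)_r
=\sum_{i=0}^r\frac{D_n^{(i)}(0)}{i!}\,(R_n,x^i)_r
\le C\,(n-1)!\,\Vert D_n\Vert_r.\quad\Box$$

\section{Main results}

\subsection{Mehler--Heine type formula}

We denote the conjectured limit, which is an entire function, by
$$\Phi(x)=(-1)^{r+1}x^{-\alpha/2}J_{\alpha+2r+2}(2\sqrt x)
=(-x)^{r+1}\,x^{-\nu/2}J_\nu(2\sqrt x).$$

\begin{theorem}\label{main}
Let $\alpha>-1$, $r\ge0$ and $M_0,\dots,M_r>0$. Then
\begin{equation}\label{mh}
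\lim_n\frac{(-1)^n}{n!\,n^\alpha}\,Q_{n,r}\left(\frac{x}{n+j}\right)=\Phi(x),
\end{equation}
uniformly for $x$ in compact subsets of $\mathbb C$ and for
$0\le j\le j_n$, where $j_n$ is any sequence with $j_n/n\to0$. Moreover,
\begin{equation}\label{allj}
\lim_n\left[\frac{(-1)^n}{n!\,n^\alpha}\,Q_{n,r}\left(\frac{x}{n+j}\right)
-\Phi\left(\frac{nx}{n+j}\right)\right]=0,
\end{equation}
uniformly for $x$ in compact subsets of $\mathbb C$ and for all $j\ge0$.
\end{theorem}
\textbf{Proof.} Let $|x|\le\rho$. By Lemmas \ref{pointwise} and
\ref{distance},
$$\frac{|D_n(x/n)|}{n!\,n^\alpha}
\le C\,\frac{n^{(\alpha+1)/2}\,(n-1)!}{n!\,n^\alpha}
=C\,n^{-(\alpha+1)/2}\longrightarrow0.$$
On the other hand,
$$\frac{(-1)^n}{n!\,n^\alpha}R_n\left(\frac xn\right)
=\frac{N!\,N^\nu}{n!\,n^{\alpha+r+1}}\;(-x)^{r+1}\;
\frac{(-1)^N}{N!\,N^\nu}L_N^\nu\left(\frac{Nx/n}{N}\right).$$
The first factor on the right tends to $1$, and so does $N/n$. By
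(\ref{classical}), the whole expression tends to $\Phi(x)$ uniformly for
$|x|\le\rho$. As $Q_{n,r}=R_n-D_n$, this proves (\ref{mh}) for $j=0$.

Replacing $x$ by $nx/(n+j)$, which lies in the same disc, we get
(\ref{allj}). If $0\le j\le j_n$, this point is within $\rho j_n/n$ of
$x$, and (\ref{mh}) follows from the uniform continuity of $\Phi$ on the
disc. $\quad\Box$

\bigskip

\noindent\textbf{Remark 1.} In \cite[Theorem 3]{ampr} the limit
(\ref{mh}) is said to be uniform in $j\in\mathbb N\cup\{0\}$. This has to
be understood in one of the two senses above, because the condition
$j_n/n\to0$ cannot be weakened. If it fails, then
$n/(n+j_n)\to t\in[0,1)$ along a subsequence. By (\ref{allj}), the limit
along that subsequence with $j=j_n$ is $\Phi(tx)$, whose coefficient of
$x^{r+1}$ differs from that of $\Phi(x)$.

\bigskip

The function $\Phi$ vanishes to order $r+1$ at the origin. Its other
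zeros are simple and lie at the points $j_{\nu,k}^2/4$, where
$j_{\nu,1}<j_{\nu,2}<\cdots$ are the positive zeros of $J_\nu$. Hurwitz's
theorem therefore locates the small zeros of $Q_{n,r}$ (compare
\cite[Corollary 1]{ampr}).

\begin{corollary}
List the zeros $\xi_{n,1},\dots,\xi_{n,n}$ of $Q_{n,r}$ with
multiplicity, by nondecreasing modulus. Then $n\,\xi_{n,k}\to0$ for
$1\le k\le r+1$, and $n\,\xi_{n,r+1+k}\to j_{\nu,k}^2/4$ for each $k\ge1$.
\end{corollary}

\subsection{Relative asymptotics}

Lemma \ref{distance} is just as effective away from the support. The
role of (\ref{classical}) is now taken by Perron's formula
\cite[Theorem 8.22.3]{sz}: for $\beta>-1$, with principal branches,
\begin{equation}\label{perron}
\frac{(-1)^n}{n!}L_n^\beta(x)=\frac{e^{x/2}}{2\sqrt\pi}\,
(-x)^{-\beta/2-1/4}\,n^{\beta/2-1/4}\,e^{2\sqrt{-nx}}\,(1+o(1)),
\end{equation}
locally uniformly in $\mathbb C\setminus[0,\infty)$.

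\begin{theorem}\label{relative}
Under the hypotheses of Theorem \ref{main}, the ratio
$Q_{n,r}(x)/L_n^\alpha(x)$ tends to $1$ locally uniformly in
$\mathbb C\setminus[0,\infty)$.
\end{theorem}
\textbf{Proof.} Let $x$ range over a compact set
$K\subset\mathbb C\setminus[0,\infty)$. By (\ref{perron}) with
$\beta=\nu$ and with $\beta=\alpha$,
$$\frac{R_n(x)}{L_n^\alpha(x)}=\frac{N!\,N^{r+1}}{n!}
\left(\frac Nn\right)^{\alpha/2-1/4}
e^{2(\sqrt N-\sqrt n)\sqrt{-x}}\,(1+o(1))\longrightarrow1$$
uniformly on $K$. Put $u=\operatorname{Re}\sqrt{-x}>0$. From (\ref{cs}),
(\ref{norm}), (\ref{perron}) and Lemma \ref{distance},
$$|D_n(x)|\le C\,(n-1)!\left(1+\sum_{k=1}^{n-1}k^{-1/2}e^{4u\sqrt k}\right)^{1/2}
\le C\,(n-1)!\,n^{1/4}e^{2u\sqrt n}.$$
For large $n$, (\ref{perron}) also gives
$|L_n^\alpha(x)|\ge C^{-1}n!\,n^{\alpha/2-1/4}e^{2u\sqrt n}$ on $K$. Hence
$|D_n(x)/L_n^\alpha(x)|\le C\,n^{-(\alpha+1)/2}\to0$. $\quad\Box$

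\bigskip

\noindent\textbf{Remark 2.} We used two properties of the discrete part
of (\ref{product}): it vanishes when one argument is divisible by
$x^{r+1}$, and it ensures $|p^{(i)}(0)|\le C\Vert p\Vert_r$ for
$0\le i\le r$, together with $\Vert p\Vert\le\Vert p\Vert_r$. Both
theorems thus hold, with the same proofs, for a discrete part
$\sum_{i,k=0}^rM_{ik}\,p^{(i)}(0)\,q^{(k)}(0)$ with any real symmetric
positive definite matrix $(M_{ik})$.

\end{document}
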